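\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\p{\partial}
\def\ve{\varepsilon}
\def\na{\nabla}
\def\al{\alpha}
\def\be{\beta}
\def\g{\gamma}
\def\G{\Gamma}
\def\ka{\kappa}
\def\si{\sigma}
\def\om{\omega}
\def\ls{\lesssim}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cW{\mathcal W}
\def\dv{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\qed{\hfill$\square$\medskip}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Global classical solutions without symmetry to the 2-D and 3-D full compressible Euler system of Chaplygin gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}\medskip

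For Chaplygin gases with variable entropy, small smooth perturbations of a constant state are known to exist globally under radial or axial symmetry. Without symmetry, sound crossing an entropy gradient creates vorticity, which does not disperse. We treat the problem without symmetry in two and three dimensions, near any gas at rest whose entropy is constant outside a ball and traps no sound rays. The variation of the entropy may be large. We prove that every small compactly supported perturbation gives a global classical solution after its initial vorticity has been adjusted, and that this solution scatters and comes to rest. The adjustment is unique and vanishes for radial data. Consequently, the data of the small solutions that come to rest at the proved rate form a graph over arbitrary small acoustic and entropy data. The proof combines a feedback system for the vorticity, weighted energy estimates, a local energy inequality and a fixed point argument.

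\sect{\S1. Introduction and main results}

We study the full compressible Euler system in $\R^n$, $n=2,3$. For $C^1$ solutions with positive density it reads
\begin{equation}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\rho(\p_tu+u\cdot\na u)+\na P=0,\\
&\p_tS+u\cdot\na S=0,
\end{aligned}\right.\tag{1.1}
\end{equation}
with density $\rho$, velocity $u$, pressure $P$ and entropy $S$. The gas is a Chaplygin gas:
\begin{equation}
P=P_0-\frac{A(S)}{\rho},\tag{1.2}
\end{equation}
where $P_0>0$ is a constant and $A$ is smooth and positive.

Fix constants $\bar P\in(0,P_0)$, $\bar S$ and $M>0$, and a function $S_*$ with $S_*-\bar S\in C_0^\infty(B_M)$, where $B_M=\{|x|<M\}$. Then $(P,u,S)=(\bar P,0,S_*)$ is a static solution. Its sound rays are the geodesics of the metric $A(S_*(x))|dx|^2$. We assume the nontrapping condition
\begin{equation}
\text{every geodesic of $A(S_*(x))|dx|^2$ leaves every compact set.}\tag{1.3}
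\end{equation}
The constant state $S_*\equiv\bar S$ is the basic example, but $S_*-\bar S$ need not be small. Let $N\ge10$ be an integer. We consider perturbations $(p_0,u_0,S_0)$, with no symmetry, such that
\begin{equation}
\operatorname{supp}(p_0,u_0,S_0)\subset\overline{B_M},\qquad \|(p_0,u_0,S_0)\|_{H^N}\le\ve,\tag{1.4}
\end{equation}
and we write $A_0=A(S_*+S_0)$. The initial data are
\begin{equation}
(P,u,S)(0,x)=(\bar P+p_0,\ u_0+w,\ S_*+S_0),\tag{1.5}
\end{equation}
where $w$ is a correction of the velocity.

Let $\cB$ be a fixed Bogovski\u\i\ operator of $B_M$. It is a linear right inverse of $\curl$ that gains one derivative and keeps supports in $\overline{B_M}$ (see Lemma 2.1). Set
$$\cW=\{\cB\curl v:\ v\in H^N,\ \operatorname{supp}v\subset\overline{B_M}\}.$$
Every $H^N$ vector field supported in $\overline{B_M}$ is, in exactly one way, the sum of a gradient and an element of $\cW$. We require $A_0w\in\cW$, so the correction does not change the gradient part of $A_0u_0$.

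A global $C^1$ solution will be called {\it $\delta$-relaxing} if
\begin{equation}
|P-\bar P|+|u|\le\delta(1+t)^{-1/2}\ \text{ in }\R^n,\qquad |u|+|\na u|\le\delta(1+t)^{-26/25}\ \text{ in }B_{2M}.\tag{1.6}
\end{equation}
All constants below depend only on $N$, the equation of state, the static solution, $M$ and $\cB$.

\hd{Theorem 1.1.} {\it Assume (1.3). There are $\ve_0,C>0$ with the following property. For every perturbation (1.4) with $\ve\le\ve_0$ there is a field $w$ with $A_0w\in\cW$ and
\begin{equation}
\|w\|_{H^N}\le C\|\curl(A_0u_0)\|_{H^{N-1}}+C\ve^2\|\na A_0\|_{H^{N-1}},\tag{1.7}
\end{equation}
such that (1.1), (1.2), (1.5) has a global solution with
$$(P-\bar P,u,S-\bar S)\in C([0,\infty);H^N)\cap C^1([0,\infty);H^{N-1}).$$
This solution is $C\ve$-relaxing. As $t\to\infty$, $(P-\bar P,u)$ approaches in $H^{N-2}$ an irrotational solution of the linear acoustic system of the constant state $(\bar P,0,\bar S)$, and $S-\bar S$ converges in $H^{N-3}$.}

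\medskip
The second theorem shows that there are no other relaxing solutions.

\hd{Theorem 1.2.} {\it There is $\delta>0$ such that, after decreasing $\ve_0$ so that $C\ve_0\le\delta$, the following hold.

(1) The field $w$ of Theorem 1.1 is the only field with $A_0w\in\cW$ for which (1.5) gives a $\delta$-relaxing solution. In particular, the uncorrected data give a $\delta$-relaxing solution if and only if $w=0$. The map $(p_0,u_0,S_0)\mapsto w$ is Lipschitz for the $L^2$ distance.

(2) If $Y_t$ denotes the flow of $u$, then
\begin{equation}
\curl\big(A_0u(0)\big)=\na\eta\wedge\na A_0,\qquad \eta(x)=\frac12\int_0^\infty|u(t,Y_t(x))|^2dt.\tag{1.8}
\end{equation}}

\hd{Remark 1.1.} {\it System (1.1)--(1.2) is totally linearly degenerate and is the standard test case for Majda's conjecture [18, p.~89]. For isentropic irrotational flows, small data global existence follows from the null condition [1], [3], [16]; see [10] for weakly decaying data. With variable entropy it was proved for radial flows by Godin [11] in 3-D and by Ding, Witt and Yin [7] in 2-D. Axisymmetric 2-D flows with swirl are treated in [12], [13], [22]. Hou and Yin [14] obtained finite lower bounds for the lifespan without symmetry, and they posed global existence for the full system as an open question.

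Some condition on the vorticity is needed, at least in 3-D: the recent preprint [9] constructs small isentropic Chaplygin flows whose vorticity blows up. Theorems 1.1 and 1.2 show that symmetry can be replaced by a condition on the vorticity alone. We know of no earlier global existence theorem near a state of rest that allows variable entropy without symmetry.}

\hd{Remark 1.2.} {\it One has $w=0$ for radial data and for isentropic irrotational data. Smoothness of the data persists, so Theorem 1.1 with $S_*\equiv\bar S$ contains the global existence theorems of [7] and [11]. For $S_*\equiv\bar S$ and general data, (1.7) gives $w=O(\ve^2)$ if $\curl u_0=0$, and $w=O(\ve^3)$ if the gas is initially at rest. The order $\ve^3$ is attained when $A'(\bar S)\ne0$. These facts are checked at the end of \S4.}

\hd{Remark 1.3.} {\it The theorems do not decide whether uncorrected data with $w\ne0$ give global solutions. Some do, for instance the swirling flows of [13]. For isentropic gases the corrected data are just the irrotational ones, so the 2-D isentropic problem with general vorticity is not settled here (see [9, Remark 1.6]). The order $N$ is arbitrary, but $\ve_0$ depends on it, and we do not prove that $w\in C^\infty$. The exponent $26/25$ has not been optimized.}

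\medskip
We now describe the proof. Let $a=A(S)/A(\bar S)$. The vorticity $\curl u$ has a source that is linear in the sound wave. The weighted vorticity $m=\curl(au)$ has the quadratic source $\frac12\na a\wedge\na|u|^2$; this is a form of the circulation theorem for nonisentropic flows, compare [8]. If the gas comes to rest, $m$ is obtained by integrating this source from $t=\infty$, as in the Lyapunov--Perron construction of stable manifolds. The sound and the entropy, on the other hand, are determined from $t=0$.

One cannot simply iterate on the initial vorticity, because a wrong guess need not give a global solution. We therefore add a compactly supported force that drives $m$ toward a prescribed decaying field $\mu$. The device resembles the feedback used in data assimilation [2]. We show that the forced system has a global solution for every admissible $\mu$, and then choose $\mu$ so that the force vanishes.

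Near the light cone we use variables of the type introduced by Sideris [20], estimates of Klainerman--Sideris type [17], Alinhac's ghost weight [1] and the good unknown of [14]. Two further estimates are needed where the entropy varies. First, the velocity must be integrable in time there, while the scaling field gives at best $t^{-1}$ in 2-D. We gain the missing decay from a negative Sobolev norm and a div-curl estimate. Second, commuting the scaling field with a large entropy produces an error $t^{-1}\times(\text{local energy})$ with a large coefficient. We absorb it by a multiplier built from the static propagator, in the spirit of the escape functions of [19].

The forced system and the transport estimates are in \S2. The decay estimates are in \S3. In \S4 we close the energy estimates and prove the theorems.

The following conventions are used. We write $f\ls g$ for $f\le Cg$, and $\|\cdot\|$ for the norm of $L^2(\R^n)$. We set
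$$r=|x|,\quad \om=x/r,\quad \si=t-r,\quad D_-=\{r\le t/2\},\quad D_+=\{r\ge t/2\},\quad D_t=\p_t+u\cdot\na.$$
Vector fields are identified with 1-forms and $\curl$ with $d$. The Lie derivative along $u$ is $L_u$. The orthogonal projection on divergence-free fields is $\PP$.

Let $T=t\p_t$ and $X=T+r\p_r$. The family $\G$ consists of $\p_1,\dots,\p_n$, $X$ and the rotations $\Omega$; the rotations act on vectors and forms as Lie derivatives. $\G^\al$ is a product of $|\al|$ of these operators, and $\tilde\G^\al$ is the same product with $X+1$ in place of $X$. We put $|V|_1=\sum_{|\al|\le1}|\G^\al V|$. The local norms are
$$\|f\|_k=\sum_{j\le k}\|T^jf\|_{H^{k-j}(B_5)}\approx\sum_{|\al|\le k}\|\G^\al f\|_{L^2(B_5)},\qquad \|f\|_{-1}=0.$$
For 2-forms supported in $B_5$ we also use
$$[\nu]_k=\sum_{j\le k}\|T^j\nu\|_{H^{k-1-j}(\R^n)},\qquad\text{so that}\quad\|\nu\|_{k-1}\ls[\nu]_k.$$

\sect{\S2. A system with vorticity feedback and some preliminaries}

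Set $q=\dfrac{P_0-P}{P_0-\bar P}-1$, $a=\dfrac{A(S)}{A(\bar S)}$, $z=a-1$ and $U=(q,u)$. By scaling we may assume that $M=1$ and that the sound speed at infinity is $1$. We also translate time so that the initial time is $t_0=20$. Then (1.1)--(1.2) is the case $F=0$ of
\begin{equation}
D_tq=(1+q)\dv u,\qquad aD_tu=(1+q)\na q+F,\qquad D_ta=0.\tag{2.1}
\end{equation}
Let $q_0,a_0$ be the initial values of $q,a$, and let $a_*=A(S_*)/A(\bar S)$. Then
$$\|(q_0,u_0,a_0-a_*)\|_{H^N}\ls\ve,\qquad \Theta:=\|a_0-1\|_{H^N}\ls\|\na a_0\|_{H^{N-1}}\ls1.$$

In terms of 1-forms, the second equation of (2.1) is
\begin{equation}
(\p_t+L_u)(au)=d\big(q+\tfrac12q^2\big)+\tfrac12a\,d|u|^2+F.\tag{2.2}
\end{equation}
Hence $m=d(au)$ satisfies
\begin{equation}
(\p_t+L_u)m=b+dF,\qquad b:=\tfrac12\,dz\wedge d|u|^2.\tag{2.3}
\end{equation}
We call a compactly supported 2-form {\it exact} if it has integral zero ($n=2$) or is closed ($n=3$). The form $b=\frac12d(z\,d|u|^2)$ is exact.

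\hd{Lemma 2.1} ([5, \S3]). {\it There is a linear operator $\cB$ from compactly supported 2-forms to 1-forms with these properties. For every $\ell\ge1$ and $s\in\R$, it maps forms in $H^s$ supported in $\overline{B_\ell}$ boundedly to forms in $H^{s+1}$ supported in $\overline{B_\ell}$. If $\nu$ is exact, then $d\cB\nu=\nu$.}

\medskip
Since $\cB$ commutes with $T$, we have $\|\cB\nu\|_k\ls[\nu]_k$.

Fix $\ka=1/25$. Let $\cK$ be the set of 2-forms $\mu\in C([t_0,\infty);L^2)$ such that each $\mu(t)$ is exact and supported in $\overline{B_2}$, and
\begin{equation}
[\mu]_{N-2}\le\ve t^{-1-\ka},\qquad [\mu]_N\le\ve t^{-1}.\tag{2.4}
\end{equation}
Here and below, inequalities involving time derivatives are understood for almost every $t$. Choose $\chi\in C_0^\infty(B_4)$ with $\chi=1$ on $B_3$. For $\mu\in\cK$, we solve (2.1) with
\begin{equation}
F=\frac2t\,\cB(\mu-\chi m),\qquad (q,u,a)(t_0)=\Big(q_0,\ u_0+a_0^{-1}\cB\big(\mu(t_0)-d(a_0u_0)\big),\ a_0\Big).\tag{2.5}
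\end{equation}
Note that $m(t_0)=\mu(t_0)$.

System (2.1) is symmetric hyperbolic. The operator $\cB\chi d$ is bounded on every $H^s$, and $\p_t^j\cB\mu\in L^\infty H^{N-j}$ for $j\le N$. The usual iteration [15], [18] therefore gives a unique local solution with $\p_t^j(U,z)\in C_tH^{N-j}$ for $j\le N$. It continues as long as its $H^N$ norm is bounded. The force is supported in $\overline{B_4}$, so finite propagation speed outside this ball gives $\si\ge16$ on the support of $U$.

For $V=(p,v)$ with $p$ scalar and $v$ a vector, put
$$JV=(\dv v,\na p),\qquad G(V)=v+p\,\om.$$
The energies are
$$E_k=\sum_{|\al|\le k}\|\G^\al U\|,\qquad Z_k=E_k+\sum_{|\al|\le k-1}\big(\|\si\na\G^\al U\|+\|r\p_rG(\G^\al U)\|\big).$$
Let $\ve_1=\ve^{2/3}$, so that $\ve_1^2\le\ve$. Until the end of Lemma 4.4 we work on an interval $[t_0,t^*)$ on which
\begin{equation}
Z_N+t\|u\|_{N-1}\le\ve_1t^{\ka},\qquad Z_4+t^{1+\ka}\|u\|_{N-2}\le\ve_1.\tag{2.6}
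\end{equation}
The left sides are continuous in $t$ and are $O(\ve)$ at $t_0$. No constant will depend on $t^*$ or $\mu$, and $\ve$ is always taken small.

By (2.6),
$$\|U\|_{W^{1,\infty}}\ls\ve_1,\qquad \|\na u\|_{N-1}\ls\ve_1t^{-1+\ka}.$$
Moreover, a particle that visits $\overline{B_2}$ has total displacement $O(\ve_1)$. Thus $z$ and $b$ are supported in $B_2$. We will use the product estimate
\begin{equation}
\|fg\|_k\ls\|f\|_k\|g\|_{N-3}+\|f\|_{N-3}\|g\|_k,\qquad k\le N,\tag{2.7}
\end{equation}
which follows from $H^2\subset L^\infty$ and $N/2+2\le N-3$.

\hd{Lemma 2.2.} {\it One has $\|a-a_*\|_{W^{1,\infty}}\ls\ve_1$ and
\begin{gather}
\|z\|_{N-2}\ls\Theta,\qquad \|z\|_N\ls\Theta(1+\ve_1t^\ka),\tag{2.8}\\
\|b\|_{N-3}\ls\Theta\ve_1^2t^{-2-2\ka},\qquad \|b\|_{N-1}\ls\Theta\ve_1^2t^{-2}.\tag{2.9}
\end{gather}}

\hd{Proof.} The standard estimate for $D_tz=0$ is
$$\frac d{dt}\|z\|_{H^k}\ls\|u\|_{H^3(B_5)}\|z\|_{H^k}+\|u\|_{H^k(B_5)}\|z\|_{H^3}.$$
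For $k=N-2$ the coefficients are integrable in time, so $\|z\|_{H^{N-2}}\ls\Theta$. For $k=N$ the last term is $O(\Theta\ve_1t^{-1+\ka})$, so $\|z\|_{H^N}\ls\Theta(1+\ve_1t^\ka)$. From $Tz=-tu\cdot\na z$ and (2.7),
$$\|z\|_k\ls\|z\|_{H^k}+t\|u\|_{N-3}\|z\|_k+t\|u\|_{k-1}\|z\|_{N-2}.$$
Taking $k=N-2$ and then $k=N$, and absorbing the small terms, we obtain (2.8). Integration of $\p_ta=-u\cdot\na z$ gives the bound on $a-a_*$. Finally, (2.7) gives $\|b\|_{N-3}\ls\|z\|_{N-2}\|u\|_{N-2}^2$ and
$$\|b\|_{N-1}\ls\|z\|_N\|u\|_{N-2}^2+\|z\|_{N-2}\|u\|_{N-2}\big(\|u\|_{N-1}+\|\na u\|_{N-1}\big).$$
This proves (2.9).\qed

\hd{Lemma 2.3.} {\it Let $g$ be an exact 2-form supported in $\overline{B_2}$, with $\|g\|_{N-3}\le\Lambda t^{-2-\ka}$ and $\|g\|_{N-1}\le\Lambda t^{-2}$. Consider
$$\Big(\p_t+L_u+\frac\lambda t\Big)\nu=g$$
in either of the following cases:

(i) $\lambda=2$, and $\nu(t_0)$ is given, exact and supported in $\overline{B_2}$, with $\|\nu(t_0)\|_{H^{N-1}}\le\Lambda$;

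(ii) $\lambda=0$, $t^*=\infty$, and $\|\nu(t)\|\to0$ as $t\to\infty$.

\noindent Then there is a unique solution supported in $B_3$. It is exact, and
$$[\nu]_{N-2}\ls\Lambda t^{-1-\ka},\qquad [\nu]_N\ls\Lambda t^{-1}.$$}

\hd{Proof.} We solve along particle paths, which gives the support. In case (ii) we take the limit as $\tau\to\infty$ of the solutions that vanish at time $\tau$. Convergence and uniqueness hold because $\|g\|$ and $\|\na u\|_{L^\infty(B_5)}$ are integrable in time. Exactness follows by applying $d$ to the equation if $n=3$, and by integrating it if $n=2$.

For $k\le N-1$, the energy estimate bounds $t^{-\lambda}\big|\frac d{dt}(t^\lambda\|\nu\|_{H^k})\big|$ by a constant times
$$\|g\|_{H^k}+\|u\|_{H^3(B_5)}\|\nu\|_{H^k}+\|u\|_{H^{k+1}(B_5)}\|\nu\|_{H^3}.$$
We integrate forward in case (i) and backward in case (ii). For $k=N-3$ the coefficients are integrable, and we get $\|\nu\|_{H^{N-3}}\ls\Lambda t^{-1-\ka}$. For $k=N-1$ the last term is then $O(\Lambda t^{-2})$, and we get $\|\nu\|_{H^{N-1}}\ls\Lambda t^{-1}$.

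Since $\nu$ is closed, $(T+\lambda)\nu=tg-t\,d(\iota_u\nu)$. Induction on the number of factors $T$, together with (2.7), gives
$$[\nu]_k\ls\|\nu\|_{H^{k-1}}+t\|g\|_{k-1}+t\|u\|_{N-3}\|\nu\|_{k-1}+t\|u\|_{k-1}\|\nu\|_{N-3}.$$
Take $k=N-2$ and then $k=N$, and use (2.6).\qed

\hd{Lemma 2.4.} {\it The form $m$ is supported in $B_3$ and satisfies
\begin{equation}
\Big(\p_t+L_u+\frac2t\Big)m=b+\frac2t\mu.\tag{2.10}
\end{equation}
Moreover, $[m]_{N-2}\ls\ve t^{-1-\ka}$, $[m]_N\ls\ve t^{-1}$ and $\|F\|_N\ls\ve t^{-2}$.}

\hd{Proof.} Let $\nu$ solve (2.10) with $\nu(t_0)=\mu(t_0)$. By (2.4) and (2.9), Lemma 2.3(i) applies with $\Lambda=C\ve$. In particular $d\cB(\chi\nu)=\nu$. By (2.3) and (2.5), $\nu$ and $m$ then solve the same linear equation
$$(\p_t+L_u)\nu=b+\frac2t\big(\mu-d\cB(\chi\nu)\big)$$
with the same data. Since $d\cB\chi$ is bounded on $L^2$, we have $m=\nu$. The bound on $F$ follows from Lemma 2.1.\qed

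We record two estimates for commutators with the entropy. For $k\le N$,
\begin{equation}
\sum_{|\be|+|\g|\le k,\ |\be|\ge1}\|\G^\be z\,\G^\g f\|\ls\|f\|_{k-1}+{\bf 1}_{k\ge N-1}\,\ve_1t^\ka\|f\|_5.\tag{2.12}
\end{equation}
Indeed, $\G^\be z$ is bounded if $|\be|\le N-4$. Otherwise $|\g|\le3$ and $k\ge7$, and we put $\G^\g f$ in $L^\infty$ and use (2.8). Next, $D_tu=t^{-1}Tu+u\cdot\na u$, so (2.6) and (2.7) give
\begin{equation}
\|D_tu\|_k\ls t^{-1}\|u\|_{k+1},\qquad k\le N-1.\tag{2.13}
\end{equation}
Thus the last term in (2.12) is $O(\ve t^{-1})$ for $f=u$, and $O(\ve t^{-2})$ for $f=D_tu$.

\sect{\S3. Analysis near the light cone and in the region of variable entropy}

For $V=(p,v)$, define the bilinear form $Q(V,V')=pJV'-v\cdot\na V'$. The first two equations of (2.1) are
$$(\p_t-J)U=Q(U,U)+(0,F-zD_tu).$$
Applying $\tilde\G^\al$ gives
\begin{equation}
(\p_t-J)\G^\al U=h^\al:=\sum_{\be+\g=\al}Q(\G^\be U,\G^\g U)+\big(0,\tilde\G^\al(F-zD_tu)\big),\tag{3.1}
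\end{equation}
where the sum runs over all ways of distributing the factors of $\G^\al$.

\hd{Lemma 3.1.} {\it Let $V=\G^\al U$. If $|\al|\le N-1$, then
\begin{equation}
\|\si^{-1}G(V)\|_{L^2(D_+)}\ls t^{-1}Z_{|\al|+1},\qquad \|V\|_{L^4(r\le3t/4)}\ls t^{-n/4}Z_{|\al|+1}.\tag{3.2}
\end{equation}
If $|\al|\le N-4$, then
\begin{align}
|V|_1+\si|\na V|+t|\p_rG(V)|+t\si^{-1}|G(V)|&\ls t^{-1/2}Z_{|\al|+4}\quad\text{in }D_+,\tag{3.3}\\
|V|+t^{1/2}|\na V|&\ls t^{-1/2}Z_{|\al|+4}\quad\text{in }D_-.\tag{3.4}
\end{align}}

\hd{Proof.} The function $G(V)$ vanishes near $r=t$. Hardy's inequality on each radial segment $t/2\le r\le t$ therefore gives the first bound in (3.2). For the second, multiply $V$ by a cutoff in $r/t$ that equals $1$ for $r\le3t/4$ and vanishes for $r\ge7t/8$. Then apply $\|f\|_{L^4}\ls\|f\|^{1-n/4}\|\na f\|^{n/4}$. Estimate (3.4) follows from this bound and from Sobolev's inequality on unit balls.

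For $r\ge1$, integration in $r$ and the embedding $H^2(\mathbb S^{n-1})\subset L^\infty$ give
$$r^{1/2}|f(x)|\ls\sum_{j\le1,\ |\be|\le2}\|\p_r^j\Omega^\be f\|_{L^2(r\ge1)}.$$
Apply this to $V$, $\G V$, $\si\na V$ and $r\p_rG(V)$, using $\Omega G(V)=G(\Omega V)$ and $\p_rG(V)=\sum_i\om_iG(\p_iV)$. This bounds the first three terms in (3.3). The fourth is obtained by integrating the third from $r=t$.\qed

\hd{Lemma 3.2.} {\it If $|\be|,|\g|\le N-1$ and $|\be|+|\g|\le N$, then
\begin{equation}
\|Q(\G^\be U,\G^\g U)\|\ls t^{-3/2}Z_N^2\le\ve t^{-3/2+2\ka}.\tag{3.5}
\end{equation}
For any $V$ supported in $\si\ge1$,
\begin{equation}
|Q(V,U)|\ls Z_4\big(t^{-1}|V|+{\bf 1}_{D_+}t^{-1/2}\si^{-1}|G(V)|\big).\tag{3.6}
\end{equation}}

\hd{Proof.} We have
$$Q(V,V')=p(JV'+\p_rV')-G(V)\cdot\na V'.$$
Since $\na V'=\om\p_rV'+O(r^{-1}|V'|_1)$, it follows that in $D_+$
$$|Q(V,V')|\ls|V|\big(|\p_rG(V')|+t^{-1}|V'|_1\big)+|\si^{-1}G(V)|\,|\si\na V'|.$$
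In $D_-$ we use only $|Q(V,V')|\ls|V||\na V'|$. In (3.5), one of $|\be|,|\g|$ is at most $N/2\le N-4$. We estimate that factor by (3.3)--(3.4), and the other in $L^2$ by (3.2) and the definition of $Z_N$. For (3.6), apply (3.3)--(3.4) to $U$.\qed

\hd{Lemma 3.3.} {\it For $|\al|\le N-1$ and $1\le k\le N$,
\begin{gather}
\|h^\al\|\ls\ve t^{-3/2+2\ka}+t^{-1}\|u\|_{|\al|+1},\tag{3.7}\\
\|\si\dv\G^\al u\|\ls E_{|\al|+1}+\ve,\qquad Z_k\ls E_k+\ve+t\|u\|_{k-1}.\tag{3.8}
\end{gather}}

\hd{Proof.} Estimate (3.7) follows from (3.5), Lemma 2.4, (2.12) and (2.13).

Let $V=\G^\al U=(p,v)$ and $\mathcal R=|V|_1+t|h^\al|$. Then $\|\mathcal R\|\ls E_{|\al|+1}+\ve$. Splitting $\na$ into radial and angular parts gives
$$r\p_rv=r\om\dv v+O(|V|_1+r|dv|).$$
The identity $m=a\,du+dz\wedge u$ shows that $dv$ is supported in $B_3$. Hence $r|dv|\ls|V|_1$. From $XV=tJV+th^\al+r\p_rV$ we now obtain
$$t\dv v+r\p_rp=O(\mathcal R),\qquad t\na p+r\om\dv v=O(\mathcal R).$$
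The tangential part of the second relation controls $t(\na p-\om\p_rp)$. The sum and difference of its radial part and the first relation control $(t\pm r)(\dv v\pm\p_rp)$. Therefore
$$\si|\dv v|+\si|\na p|+r|\p_rG(V)|\ls\mathcal R.$$
This gives the first bound in (3.8). It also bounds all terms of $Z_k$ except $\|\si\na v\|$.

The $L^2$ div-curl identity for $\si v$ gives $\|\si\na v\|\ls\|\si\dv v\|+t\|dv\|+\|v\|$. Apply $\tilde\G^\al$ to $m=a\,du+dz\wedge u$ and use (2.12) and Lemma 2.4. The result is $\|dv\|\ls\|u\|_{|\al|}+\ve t^{-1}$, which completes the proof.\qed

The next lemma recovers the velocity in $B_5$ from $\dv u$ and $\curl(au)$. It does not require $a-1$ to be small.

\hd{Lemma 3.4.} {\it For $\ell\ge2$, $s\in\{0,3/8\}$ and $v\in H^1\cap\dot H^{-s}$,
\begin{equation}
\|v\|_{L^2(B_5)}\ls\|\PP(av)\|+(\log\ell)^{1/2}\|\dv v\|_{L^2(B_{\ell+5})}+\ell^{-1-s}\|v\|_{\dot H^{-s}}.\tag{3.9}
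\end{equation}
Moreover, for $|\al|=k\le N$,
\begin{equation}
\|\PP(a\G^\al u)\|\ls[m]_k+\|u\|_{k-1}+{\bf 1}_{k\ge N-1}\,\ve t^{-1}.\tag{3.10}
\end{equation}}

\hd{Proof.} Let $v_2=\PP v$ and $v_1=v-v_2$. By orthogonality,
$$\int a|v_2|^2=\int\PP(av)\cdot v_2-\int zv_1\cdot v_2.$$
Hence $\|v_2\|\ls\|\PP(av)\|+\|v_1\|_{L^2(B_5)}$, and it remains to estimate $v_1$.

Take a radial $\psi\in C_0^\infty(B_1)$ with integral $1$, and let $\psi_\ell=\ell^{-n}\psi(\cdot/\ell)$. Let $K_\ell$ be the gradient of the Newtonian potential of $\delta_0-\psi_\ell$. By Newton's theorem, $K_\ell$ is supported in $B_\ell$ and $|K_\ell|\ls r^{1-n}$. Since $\Delta v_1=\na\dv v$,
$$v_1=\psi_\ell*v_1+K_\ell*\dv v.$$
The first term is pointwise $O(\ell^{-n/2-s}\|v\|_{\dot H^{-s}})$. For the second we use $\|K_\ell\|_{L^1(B_1)}\ls1$ and $\|K_\ell\|_{L^2(r\ge1)}\ls(\log\ell)^{1/2}$. This proves (3.9).

The form $au-\cB m$ is closed, so $\PP\G^\al(au)=\PP\G^\al\cB m$. Now (3.10) follows from Lemma 2.1 and (2.12).\qed

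Apply (3.9) to $v=\G^\al u$ with $s=0$ and $\ell=t/4$; note that $B_{\ell+5}\subset D_-$. By (3.8), (3.10) and Lemma 2.4,
$$\|u\|_k\ls\|u\|_{k-1}+t^{-1}(\log t)^{1/2}(E_N+\ve),\qquad k\le N-1.$$
Induction on $k$, followed by (3.8) and (3.10), gives
\begin{equation}
\|u\|_{N-1}+\|\na u\|_{N-1}+t^{-1}Z_N+\|\PP(aX^Nu)\|\ls t^{-1+\ka/2}(E_N+\ve).\tag{3.11}
\end{equation}

\sect{\S4. Global energy estimates and proofs of Theorems 1.1 and 1.2}

The first estimate will be used both for derivatives of $U$ and for the difference of two solutions. Let $U'=(q',u')$ and $a'$ be $C^1$, and put $D_t'=\p_t+u'\cdot\na$. Assume that
$$D_t'q'=(1+q')\dv u',\qquad D_t'a'=0,\qquad |U'|\le\tfrac12,$$
that $a'$ lies between two fixed positive constants, and that $a'=1$ outside $B_2$. We consider solutions $V=(p,v)\in C_tL^2$, supported in $\si\ge1$, of
\begin{equation}
(D_t'p,\ a'D_t'v)-(1+q')JV=R,\qquad R\in L^1_{\rm loc}L^2.\tag{4.1}
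\end{equation}
The energy identities below hold at this regularity by Friedrichs' mollifier lemma. Put
$$e=\frac{p^2+a'|v|^2}{2(1+q')},\qquad \cE[V]=\int(1+\si^{-1})e\,dx\approx\|V\|^2.$$

\hd{Lemma 4.1.} {\it Let $R=Q(V,U)+\tilde R$. Suppose that $Z_4\ls\vartheta\le1$ and that in $D_+$
\begin{equation}
|G(U')||V|\ls\vartheta\big(\si t^{-3/2}|V|+t^{-1/2}|G(V)|\big).\tag{4.2}
\end{equation}
Then
$$\frac d{dt}\cE[V]\ls(\vartheta t^{-1}+t^{-2})\|V\|^2+\|V\|\|\tilde R\|.$$}

\hd{Proof.} The function $(1+q')^{-1}$ satisfies the continuity equation with velocity $u'$. Hence
$$\p_te+\dv(eu'-pv)=\frac{V\cdot R}{1+q'},$$
and so
$$\frac d{dt}\cE[V]=-\int\si^{-2}\big((1-u'\cdot\om)e+pv\cdot\om\big)+\int(1+\si^{-1})\frac{V\cdot R}{1+q'}.$$
In $D_-$ the first integrand is $O(t^{-2}|V|^2)$. In $D_+$ we have $a'=1$, and therefore
$$(1-u'\cdot\om)e+pv\cdot\om=\tfrac12|G(V)|^2-\big(\om\cdot G(U')\big)e.$$
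By (4.2) and (3.6), the contributions of $G(U')$ and $Q(V,U)$ are bounded pointwise by
$$C\vartheta t^{-1}|V|^2+C\vartheta{\bf 1}_{D_+}t^{-1/2}\si^{-1}|G(V)||V|\le C'\vartheta t^{-1}|V|^2+\tfrac12{\bf 1}_{D_+}\si^{-2}|G(V)|^2.$$
The last term is cancelled by the flux term.\qed

The next lemma is the only place where the nontrapping condition is used.

\hd{Lemma 4.2.} {\it For each $\theta>0$ there are a constant $C_\theta$ and a bounded symmetric operator $\cM$ on $L^2$, independent of $t$, $\ve$ and $\mu$, with the following property. If $V$ solves (4.1) with $(U',a')=(U,a)$, then $W=(p,\sqrt a\,v)$ satisfies
\begin{equation}
\|V\|_{L^2(B_5)}^2\le\frac d{dt}\langle\cM W,W\rangle+(\theta+C_\theta\ve_1)\|V\|^2+C_\theta\big(\|\PP(av)\|^2+\|R\|\|V\|\big).\tag{4.3}
\end{equation}}

\hd{Proof.} Let $c_*=a_*^{-1/2}$. The static acoustic operator
$$\cA(p,v)=\big(\dv(c_*v),\,c_*\na p\big)$$
is skew-adjoint on $L^2$. Its group is bounded on every $H^s$ locally in time and has finite propagation speed. Let $\Pi$ be the orthogonal projection on
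$$\cH=(\ker\cA)^\perp=\{(p,c_*g):\ p,g\in L^2,\ \PP g=0\}.$$
Take $\zeta\in C_0^\infty(B_6)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_5$. Define
$$K(\tau)=e^{-\tau\cA}\zeta^2e^{\tau\cA},\qquad \bar K_L=\frac1L\int_0^LK(\tau)\,d\tau.$$

{\it Step 1. Structure of $K(\tau)$.} Let $\Pi_\pm(\xi)$ and $\Pi_0(\xi)$ be the orthogonal projections on $(1,\pm\xi/|\xi|)$ and on $\{0\}\times\xi^\perp$. All symbols are cut off near $\xi=0$. The principal symbol of $\cA$ is $ic_*|\xi|(\Pi_+-\Pi_-)$. Egorov's theorem for systems (see [4]) gives
\begin{equation}
K(\tau)=\sum_{j\in\{+,-,0\}}{\rm Op}(k_j(\tau))\Pi_j(D)+K_{-1}(\tau).\tag{4.4}
\end{equation}
Here $k_0=\zeta^2$, and $k_\pm(\tau,x,\xi)$ is the value of $\zeta^2$ at time $\tau$ on the sound ray that starts at $x$ in the direction $\mp\xi$. The remainder maps $H^s$ to $H^{s+1}$ for all $s$, locally uniformly in $\tau$.

We recall the argument. Denote the sum in (4.4) by $K_0$. Its principal symbol commutes with that of $\cA$, so $\p_\tau K_0-[K_0,\cA]$ has order zero. The diagonal blocks of its principal symbol vanish, because the $k_j$ solve the ray transport equations and $\Pi_j[\Pi_k,\cA]\Pi_j=0$ modulo smoothing operators. The three eigenvalues are distinct, so the off-diagonal blocks can be cancelled by adding to $K_0$ an operator of order $-1$. The remaining error has order $-1$, and Duhamel's formula for $\p_\tau K=[K,\cA]$ gives (4.4).

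{\it Step 2. $\|\Pi\bar K_L\Pi\|\to0$ as $L\to\infty$.} A ray that leaves $B_6$ never returns. By (1.3) and compactness, there is $L_0$ such that every ray spends time at most $L_0$ in $B_6$. Thus the averages of $k_\pm$ over $[0,L_1]$ are at most $L_0/L_1$.

By finite propagation speed, $\bar K_{L_1}$ is unchanged when multiplied on both sides by a large compactly supported cutoff. The remainder in (4.4) therefore contributes a compact operator. The operator $\zeta^2\Pi_0(D)\Pi$ is also compact, since $\PP(c_*g)=[\PP,c_*]g$ when $\PP g=0$, and $c_*-1\in C_0^\infty$. Consequently $\Pi\bar K_{L_1}\Pi$ is the sum of an operator of norm at most $2L_0/L_1$ and a compact operator $\mathcal C$.

The operator $\cA$ has no eigenvectors in $\cH$. Indeed, an eigenvalue $i\lambda\ne0$ gives $p\in L^2$ with $\dv(c_*^2\na p)+\lambda^2p=0$. Rellich's theorem and unique continuation imply $p=0$, and then the eigenvector vanishes. The RAGE theorem [6, \S5.4] now states that
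$$\Big\|\frac1L\int_0^Le^{-\tau\cA}\mathcal C\,\Pi e^{\tau\cA}d\tau\Big\|\to0\qquad(L\to\infty).$$
On the other hand, $\bar K_L$ differs in norm by at most $2L_1/L$ from $\frac1L\int_0^Le^{-\tau\cA}\bar K_{L_1}e^{\tau\cA}d\tau$. Hence $\limsup_{L\to\infty}\|\Pi\bar K_L\Pi\|\le2L_0/L_1$, and $L_1$ is arbitrary.

{\it Step 3. The multiplier.} Set $\cM=-\int_0^L(1-\tau/L)K(\tau)\,d\tau$. Integration by parts gives
\begin{equation}
[\cM,\cA]=\zeta^2-\bar K_L.\tag{4.5}
\end{equation}
Let $c=(1+q)a^{-1/2}$. By (2.6) and Lemma 2.2, $\|(c-c_*,u)\|_{W^{1,\infty}}\ls\ve_1$, and (4.1) becomes
$$\p_tW=\cA W+\mathcal PW+O(\ve_1|V|+|R|),\qquad \mathcal P=(c-c_*)J-u\cdot\na.$$
Here $\|\mathcal P+\mathcal P^*\|\ls\ve_1$.

By (4.4), the commutators $[\cM,J]$ and $[\cM,\p_i]$ are bounded on $L^2$. We also use the Calder\'on commutator theorem [21, \S3.6]: the commutator of an operator in ${\rm OPS}^1_{1,0}$ with a function $f$ has norm $O(\|f\|_{W^{1,\infty}})$ on $L^2$. Together with (4.4), it gives $\|[\cM,f]\p_i\|\le C_L\|f\|_{W^{1,\infty}}$. Thus $\|[\cM,\mathcal P]\|\le C_L\ve_1$. By (4.5),
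$$\|\zeta W\|^2\le\frac d{dt}\langle\cM W,W\rangle+\langle\bar K_LW,W\rangle+C_L\big(\ve_1\|V\|^2+\|R\|\|V\|\big).$$
Since $0\le\bar K_L\le1$,
$$\langle\bar K_LW,W\rangle\le2\|\Pi\bar K_L\Pi\|\,\|W\|^2+2\|(1-\Pi)W\|^2.$$
Finally, $\sqrt a\,v=c_*av+O(\ve_1|v|)$, so $\|(1-\Pi)W\|\ls\|\PP(av)\|+\ve_1\|V\|$. Choose $L$ large by Step 2, and multiply $\cM$ by a fixed constant. This gives (4.3).\qed

\hd{Lemma 4.3.} {\it One has $E_N\ls\ve t^{\ka/2}$.}

\hd{Proof.} Let $|\al|\le N$ and $V=\G^\al U=(p,v)$. In (3.1), move $Q(U,V)$ and $(0,-zD_tv)$ to the left side. Then $V$ solves (4.1) with $(U',a')=(U,a)$ and
$$R=\sum_{\be+\g=\al,\ |\be|\ge1}\Big(Q(\G^\be U,\G^\g U)-\big(0,\ \G^\be z\,\tilde\G^\g D_tu+z\,\G^\be u\cdot\na\G^\g u\big)\Big)+(0,\tilde\G^\al F).$$
Put $\tilde R=R-Q(V,U)$. All the $Q$-terms in $\tilde R$ are covered by (3.5). The terms with $\G^\be z$ are covered by (2.12) and (2.13). In $z\,\G^\be u\cdot\na\G^\g u$, each factor $u$ carries at most $N$ derivatives and one carries at most $(N+1)/2$. This term is therefore $O(\|u\|_{N-2}\|u\|_N)$ in $L^2$. With Lemma 2.4 and (3.6), we get
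\begin{equation}
\|\tilde R\|\ls t^{-1}\|u\|_N+\ve t^{-5/4},\qquad \|R\|\ls t^{-1/2}(E_N+\ve).\tag{4.6}
\end{equation}
By (3.11),
$$\|u\|_N\ls\|X^Nu\|_{L^2(B_5)}+\|u\|_{N-1}+\|\na u\|_{N-1}\ls\|X^NU\|_{L^2(B_5)}+t^{-1/2}(E_N+\ve).$$

Let $\cE=\sum_{|\al|\le N}\cE[\G^\al U]\approx E_N^2$. Condition (4.2) holds with $\vartheta=\ve_1$ by (3.3). Lemma 4.1 and Young's inequality give
$$\frac{d\cE}{dt}\le\frac{\ka}{8t}\cE+\frac{C_1}t\|X^NU\|_{L^2(B_5)}^2+Ct^{-5/4}(\cE+\ve^2).$$
Apply Lemma 4.2 to $V=X^NU$, and set
$$\tilde\cE=\cE-\frac{C_1}t\langle\cM W,W\rangle.$$
We choose first $\theta$ and then $\ve$ small. By (3.11) and (4.6),
$$\frac{d\tilde\cE}{dt}\le\frac\ka{4t}\cE+Ct^{-5/4}(\cE+\ve^2).$$
There is a fixed time $t_1$ such that $\frac12\cE\le\tilde\cE\le2\cE$ for $t\ge t_1$. Up to time $t_1$, the inequality for $\cE$ gives $\cE\ls\ve^2$. After $t_1$, Gronwall's inequality for $\tilde\cE$ gives $\cE\ls\ve^2t^{\ka/2}$, which implies the claim.\qed

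\hd{Lemma 4.4.} {\it For every $\mu\in\cK$, the solution of (2.1), (2.5) is global. It satisfies (2.6) with $C\ve$ in place of $\ve_1$, and
\begin{equation}
\|h^\al\|\ls\ve t^{-3/2+2\ka}\qquad\text{for }|\al|\le N-2.\tag{4.7}
\end{equation}}

\hd{Proof.} Lemma 4.3 and (3.11) give
\begin{equation}
Z_N+t\|u\|_{N-1}\ls\ve t^\ka.\tag{4.8}
\end{equation}
Inserting this in (3.7) proves (4.7).

Let $|\al|\le N-2$ and $V=\G^\al U=(p,v)$. The source $h^\al$ is supported in $r\le t$. By the dual form of Hardy's inequality,
$$\|h^\al\|_{\dot H^{-3/8}}\ls\|r^{3/8}h^\al\|\ls\ve t^{-9/8+2\ka}.$$
This is integrable because $2\ka<1/8$. In the same way $\|V(t_0)\|_{\dot H^{-3/8}}\ls\ve$. The group $e^{tJ}$ is unitary on $L^2$ and on $\dot H^{-3/8}$, so (3.1) yields
\begin{equation}
\|V\|+\|V\|_{\dot H^{-3/8}}\ls\ve.\tag{4.9}
\end{equation}

Now take $\ell=t^{4/5}/4$. Then $\ell\ge2$ and $B_{\ell+5}\subset D_-$. By H\"older's inequality and (3.2),
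$$\|Xp\|_{L^2(B_{\ell+5})}+\|r\p_rp\|_{L^2(B_{\ell+5})}\ls(\ell/t)^{1/2}Z_N\ls\ve t^{-1/10+\ka}.$$
The first component of (3.1) gives $t\dv v=Xp-r\p_rp+O(t|h^\al|)$. Hence
$$\|\dv v\|_{L^2(B_{\ell+5})}\ls\ve t^{-11/10+\ka}.$$
Apply (3.9) with $s=3/8$, so that $\ell^{-1-s}\approx t^{-11/10}$. We use (3.10), (4.9), Lemma 2.4 and $2\ka<1/10$. The result is
$$\|u\|_k\ls\|u\|_{k-1}+\ve t^{-1-\ka},\qquad k\le N-2.$$
Therefore $\|u\|_{N-2}\ls\ve t^{-1-\ka}$. Then (3.8) and (4.9) give $Z_4\ls\ve$.

Together with (4.8), this proves (2.6) with $C\ve\le\ve_1/2$ in place of $\ve_1$. The continuity argument and the continuation criterion complete the proof.\qed

It remains to choose $\mu$ so that the force vanishes.

\hd{Proof of Theorem 1.1.} Give $\cK$ the topology of $C([t_0,\infty);L^2)$, with uniform convergence on bounded time intervals. The set $\cK$ is nonempty and convex. It is compact by the theorems of Rellich and Arzel\`a--Ascoli, since the bounds (2.4) pass to weak limits.

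For $\mu\in\cK$, take the global solution of Lemma 4.4. Let $\Phi(\mu)=\nu$ be the solution, given by Lemma 2.3(ii), of
\begin{equation}
(\p_t+L_u)\nu=b,\qquad \lim_{t\to\infty}\|\nu(t)\|=0.\tag{4.10}
\end{equation}
The form $b$ is supported in the transported set $\operatorname{supp}z(t)$. Hence $\nu(t)$ is supported in $\operatorname{supp}z(t)\subset B_2$. The proof of (2.9) now applies with $C\ve$ in place of $\ve_1$, so
\begin{equation}
[\nu]_{N-2}\ls\Theta\ve^2t^{-1-\ka},\qquad [\nu]_N\ls\Theta\ve^2t^{-1}.\tag{4.11}
\end{equation}
Thus $\Phi$ maps $\cK$ into itself for small $\ve$.

To prove continuity, let $\mu_j\to\mu$ in $\cK$. On bounded time intervals, the solutions $(U_j,z_j)$ have a common compact support, are bounded in $H^N$, and are uniformly Lipschitz in time with values in $H^{N-1}$. Every subsequence therefore has a further subsequence that converges in $C_{\rm loc}H^{N-1}$. The limit solves (2.1), (2.5) for $\mu$, and so it equals $(U,z)$ by uniqueness. Every limit point of $\Phi(\mu_j)$ in $\cK$ then solves (4.10), and so it equals $\Phi(\mu)$.

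By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point $\mu$. Subtracting (4.10) from (2.10) gives
$$\Big(\p_t+L_u+\frac2t\Big)(m-\mu)=0,\qquad (m-\mu)(t_0)=0.$$
Hence $m=\mu$ and $F=0$. Define $S$ by $D_tS=0$ with initial value $S_*+S_0$. Then $a=A(S)/A(\bar S)$, and we have a global solution of (1.1), (1.2), (1.5) with
$$w=a_0^{-1}\cB\big(\mu(t_0)-d(a_0u_0)\big).$$
The form $\mu(t_0)$ is exact and supported in $\overline{B_1}$, so $a_0w\in\cW$. Estimate (1.7) follows from (4.11). The bounds (1.6) with $\delta=C\ve$ follow from Lemmas 3.1 and 4.4.

By (4.7), $e^{-tJ}U(t)$ converges in $H^{N-2}$. The velocity of the limit is irrotational, because $e^{tJ}$ leaves the divergence-free part of the velocity unchanged and
$$\|\PP u\|\le\|\PP(au)\|+\|zu\|\to0.$$
As in Lemma 2.2, $S-\bar S$ is bounded in $H^{N-2}$. Hence $\p_tS=-u\cdot\na S$ is integrable in time with values in $H^{N-3}$, and $S-\bar S$ converges in that space.\qed

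\hd{Proof of Theorem 1.2.} Let $(U',a')$ be any $\delta$-relaxing solution. Let its data be $(q_0',u_0'+w',a_0')$, where $(q_0',u_0',a_0')$ comes from a perturbation (1.4) and $a_0'w'\in\cW$. By finite propagation speed, $U'$ is supported in $\si\ge1$. For small $\delta$, its flow $Y_t'$ maps $B_{3/2}$ into $B_2$, and $\na Y_t'$ and its inverse are bounded on $B_{3/2}$.

Put $\eta_t'=\frac12\int_{t_0}^t|u'(\tau,Y_\tau')|^2d\tau$ and $\eta'=\eta_\infty'$. Pull (2.2) back by $Y'_t$, integrate in time and apply $d$. In the sense of distributions,
$$d\big(a_0'u'(t_0)\big)=d\eta_t'\wedge da_0'+d\big((Y_t')^*(a'u')\big).$$
The form $(Y_t')^*(a'u')$ tends to zero uniformly on $B_{3/2}$. This proves (1.8) for every $\delta$-relaxing solution. Since $\cB d$ is the identity on $\cW$, we also obtain
\begin{equation}
a_0'w'=\cB\big(d\eta'\wedge da_0'-d(a_0'u_0')\big).\tag{4.12}
\end{equation}

Let $(U,a)$ be a solution constructed in the proof of Theorem 1.1, with $C\ve\le\delta$. Write $Y_t$, $\eta$, $w$ for the corresponding objects. Put
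$$V=U'-U=(p,v),\qquad I=\|(q_0'-q_0,\,u_0'-u_0,\,a_0'-a_0)\|,\qquad I_1=I+\|w'-w\|.$$
Subtraction of the equations shows that $V$ solves (4.1) with
$$R=Q(V,U)+\tilde R,\qquad \tilde R=-\big(0,\ (a'-1)v\cdot\na u+(a'-a)D_tu\big).$$
We have $G(U')=G(U)+G(V)$ and $|V|\ls\delta t^{-1/2}$. By (3.3), condition (4.2) holds with $\vartheta=\delta$.

Let $y(t)=I_1+\sup_{t_0\le\tau\le t}\|V(\tau)\|$. The equation $D_t'(a'-a)=-v\cdot\na a$ gives $\|a'-a\|\ls ty(t)$. By Lemma 4.4 and (2.13), it follows that $\|\tilde R\|\ls\ve t^{-1-\ka}y(t)$. Lemma 4.1 now gives
$$y(t)\le CI_1+C\int_{t_0}^t(\delta\tau^{-1}+\tau^{-1-\ka})y(\tau)\,d\tau.$$
Thus $y(t)\ls t^{\ka/2}I_1$ if $\delta$ is small, with a constant independent of $\delta$.

On $B_1$ we have
$$|u'(t,Y_t')-u(t,Y_t)|\le|v(t,Y_t')|+C\ve t^{-1-\ka}|Y_t'-Y_t|.$$
Gronwall's inequality gives $\|Y_t'-Y_t\|_{L^2(B_1)}\ls t^{1+\ka/2}I_1$. The left side above is therefore $O(t^{\ka/2}I_1)$ in $L^2(B_1)$. Both velocities are $O(\delta t^{-1-\ka})$ along these paths, so
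\begin{equation}
\|\eta'-\eta\|_{L^2(B_1)}\ls\delta I_1\int_{t_0}^\infty t^{-1-\ka/2}dt\ls\delta I_1.\tag{4.13}
\end{equation}

Finally,
$$d\eta'\wedge da_0'-d\eta\wedge da_0=d\big((\eta'-\eta)\,da_0'-(a_0'-a_0)\,d\eta\big).$$
The form $d\eta$ is bounded on $B_1$, and $\cB d$ is bounded on $L^2$ forms supported in $\overline{B_1}$. Subtracting the two versions of (4.12) and using (4.13), we obtain
$$\|w'-w\|\le CI+C\delta\|w'-w\|.$$
For small $\delta$ this gives $\|w'-w\|\ls I$. This is the Lipschitz bound, and the case $I=0$ is the uniqueness statement.\qed

\hd{Verification of Remark 1.2.} For radial data, and for isentropic irrotational data, the unforced local solution has $m=b=0$. It therefore solves (2.1), (2.5) with $\mu=0$. Hence $\Phi(0)=0$ and $w=0$.

Next let $S_*\equiv\bar S$, $u_0=0$ and $(p_0,S_0)=\ve(p_1,S_1)$ with fixed $p_1,S_1\in C_0^\infty(B_M)$. Then $w=O(\ve^3)$. As $\ve\to0$, $\ve^{-1}u$ converges locally uniformly to the velocity $u_1$ of the linear acoustic wave with data $(p_1,0)$. By (1.6), $\ve^{-2}\eta$ converges uniformly on $B_M$ to $\eta_1=\frac12\int_0^\infty|u_1|^2dt$. Thus (1.8) gives
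$$\ve^{-3}\curl(A_0w)\longrightarrow A'(\bar S)\,\na\eta_1\wedge\na S_1$$
in distributions. Take $p_1$ radial and nonzero. Then $\eta_1$ vanishes at the origin and is positive wherever $\na p_1\ne0$, so it is not constant on $B_M$. If $A'(\bar S)\ne0$, the limit is therefore nonzero for some $S_1$.\qed

\sect{References}
{\small
\begin{enumerate}\itemsep0pt
\item[{[1]}] S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, Invent. Math. 145 (2001), 597--618.
\item[{[2]}] A. Azouani, E. Olson, E. S. Titi, Continuous data assimilation using general interpolant observables, J. Nonlinear Sci. 24 (2014), 277--304.
\item[{[3]}] D. Christodoulou, Global solutions of nonlinear hyperbolic equations for small initial data, Comm. Pure Appl. Math. 39 (1986), 267--282.
\item[{[4]}] H. O. Cordes, A version of Egorov's theorem for systems of hyperbolic pseudo-differential equations, J. Funct. Anal. 48 (1982), 285--300.
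\item[{[5]}] M. Costabel, A. McIntosh, On Bogovski\u\i\ and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains, Math. Z. 265 (2010), 297--320.
\item[{[6]}] H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, Schr\"odinger Operators, Springer, 1987.
\item[{[7]}] B. Ding, I. Witt, H. Yin, The global smooth symmetric solution to 2-D full compressible Euler system of Chaplygin gases, J. Differential Equations 258 (2015), 445--482; arXiv:1407.7347.
\item[{[8]}] C. Eckart, Variation principles of hydrodynamics, Phys. Fluids 3 (1960), 421--427.
\item[{[9]}] M. Gao, Y. Lu, F. Tao, H. Yin, A counterexample to 3D Majda conjecture, arXiv:2612.36492.
\item[{[10]}] M. Gao, H. Yin, Global classical solutions to 3D irrotational compressible Euler equations of Chaplygin gases with weakly decaying initial data, arXiv:2608.13166.
\item[{[11]}] P. Godin, Global existence of a class of smooth 3D spherically symmetric flows of Chaplygin gases with variable entropy, J. Math. Pures Appl. 87 (2007), 91--117.
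\item[{[12]}] F. Hou, H. Yin, Global smooth axisymmetric solutions to 2D compressible Euler equations of Chaplygin gases with non-zero vorticity, J. Differential Equations 267 (2019), 3114--3161.
\item[{[13]}] F. Hou, H. Yin, On global axisymmetric solutions to 2D compressible full Euler equations of Chaplygin gases, Discrete Contin. Dyn. Syst. 40 (2020), 1435--1492.
\item[{[14]}] F. Hou, H. Yin, Long time existence of smooth solutions to 2D compressible Euler equations of Chaplygin gases with non-zero vorticity, arXiv:2102.12038.
\item[{[15]}] T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, Arch. Rational Mech. Anal. 58 (1975), 181--205.
\item[{[16]}] S. Klainerman, The null condition and global existence to nonlinear wave equations, Lectures in Appl. Math. 23, Amer. Math. Soc., 1986, 293--326.
\item[{[17]}] S. Klainerman, T. C. Sideris, On almost global existence for nonrelativistic wave equations in 3D, Comm. Pure Appl. Math. 49 (1996), 307--321.
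\item[{[18]}] A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984.
\item[{[19]}] C. S. Morawetz, J. V. Ralston, W. A. Strauss, Decay of solutions of the wave equation outside nontrapping obstacles, Comm. Pure Appl. Math. 30 (1977), 447--508.
\item[{[20]}] T. C. Sideris, Delayed singularity formation in 2D compressible flow, Amer. J. Math. 119 (1997), 371--422.
\item[{[21]}] M. E. Taylor, Pseudodifferential Operators and Nonlinear PDE, Birkh\"auser, 1991.
\item[{[22]}] D. Wei, Z. Zhang, W. Zhao, Global existence of the two-dimensional axisymmetric Euler equations for the Chaplygin gas with large angular velocities, Adv. Nonlinear Stud. 22 (2022), doi:10.1515/ans-2022-0031.
\end{enumerate}}
\end{document}
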